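\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemmadef}[theorem]{Lemma-Definition}
\newtheorem{remark}[theorem]{Remark}
\def\CC{\mathbb{C}}
\def\dd{\mathfrak{d}}
\def\BB{\mathfrak{B}}
\def\calB{\mathcal{B}}
\def\calC{\mathcal{C}}
\def\calH{\mathcal{H}}
\def\la{\langle}
\def\ra{\rangle}
\def\lm{\operatorname{lm}}
\def\rk{\operatorname{rank}}
\def\df{\operatorname{def}}

\title{The dimension and the largest components of the variety of Lie bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
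\maketitle

\begin{abstract}
We study the affine variety $\calB_n$ of all Lie bialgebra structures on $\CC^n$. We show that for all sufficiently large $n$ its dimension is exactly $\frac n2\lfloor n^2/4\rfloor$, and that it has one irreducible component of this dimension when $n$ is even and two, dual to each other, when $n$ is odd. More generally, we determine all the components of dimension greater than $n^3/8-n^2/9$. They consist of the \emph{two-step} Lie bialgebras, for which the bracket and the cobracket both take their values in a central subspace annihilated by the cobracket. We deduce these results from a stability theorem, which bounds the failure of a Lie bialgebra to be two-step in terms of the dimension of any irreducible family containing it.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
A Lie bialgebra structure on $V=\CC^n$ is a pair $(\mu,\delta)$, where $\mu:\wedge^2V\to V$ is a Lie bracket, the transpose of $\delta:V\to\wedge^2V$ is a Lie bracket on $V^*$, and $\delta$ is a $1$-cocycle for $(V,\mu)$. Lie bialgebras are the infinitesimal counterparts of Poisson Lie groups \cite{Dri83}, and each of them is the classical limit of a quantum group \cite{EK96}. The pairs $(\mu,\delta)$ form an affine variety $\calB_n$, cut out by quadratic equations in a space of dimension $n^2(n-1)$. Classifications are available in special situations, such as the factorizable structures on simple Lie algebras \cite{BD84} and the case $n=3$ \cite{Gom00}. For general $n$ a classification is out of reach, and the first questions to ask are how many parameters a Lie bialgebra depends on and what the largest families look like.

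The corresponding questions for Lie algebras were raised by A.~Kirillov and Yu.~Neretin \cite{KN87}. Neretin proved in \cite{Ner88} that the variety of $n$-dimensional Lie algebras has dimension $\frac{2}{27}n^3+O(n^{8/3})$. His proof follows the enumeration of $p$-groups by G.~Higman \cite{Hig60} and C.~Sims \cite{Sim65}, which was also adapted to commutative algebras by B.~Poonen \cite{Poo08}. Since $\mu$ and the transpose of $\delta$ are Lie brackets, and since one may take $\delta=0$, Neretin's theorem gives
\[
\tfrac{2}{27}n^3+O(n^{8/3})\;\le\;\dim\calB_n\;\le\;\tfrac{4}{27}n^3+O(n^{8/3}).
\]
We are not aware of a better estimate in the literature.

In this paper we answer both questions for all large $n$. The leading coefficient of $\dim\calB_n$ turns out to be $1/8$, and we obtain the dimension with no error term.

The first part of the proof ($\S$\ref{s:tangent}) uses the idea of Sims that one should record the action of a few generators and then treat the remaining equations as linear. We apply it to the tangent spaces of $\calB_n$ and to the Drinfeld double. As in the works cited above, this step only gives the leading term. The error is removed in the second part ($\S$\ref{s:rank} and $\S$\ref{s:proofs}) by a count of leading monomials in the exterior algebra of the double.

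We fix some notation in $\S$\ref{ss:nota} and state our results in $\S$\ref{ss:A} and $\S$\ref{ss:B}.

\subsection{Notation}\label{ss:nota}
We work over $\CC$, and all varieties carry their reduced structures. We set $V=\CC^n$ and $\dd=V\oplus V^*$, and we equip $\dd$ with the symmetric form $\la v+\xi,w+\eta\ra=\xi(w)+\eta(v)$. For $g\in\dd$, contraction with $\la g,\cdot\ra$ is an odd derivation $\iota_g$ of $\wedge\dd$. For a subspace $S\subset\dd$, its orthogonal in $\dd$ is denoted by $S^\perp$. For a subspace of $V$ or of $V^*$, its annihilator in the dual space is denoted by the superscript $\circ$.

\subsection{The largest components}\label{ss:A}
Let $a+b=n$. We say that $(\mu,\delta)$ is \emph{two-step of type $(a,b)$} if there is a $b$-dimensional subspace $Z\subset V$ such that
\begin{equation}\label{eq:two-step}
\mu(V,V)\subset Z,\qquad \mu(Z,V)=0,\qquad \delta(V)\subset\wedge^2Z,\qquad\delta(Z)=0.
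\end{equation}
Every pair $(\mu,\delta)$ satisfying \eqref{eq:two-step} is a Lie bialgebra. These pairs form a closed irreducible subset $\calH_{a,b}$ of $\calB_n$, and passing to the dual Lie bialgebra exchanges $\calH_{a,b}$ and $\calH_{b,a}$.

\medskip
\noindent{\bf Theorem A} (Theorem \ref{thm:A}). {\it For all sufficiently large $n$, the irreducible components of $\calB_n$ of dimension greater than $n^3/8-n^2/9$ are precisely the $\calH_{a,b}$ with $9(a-b)^2<8n$, and these have dimension $abn/2$. In particular,
\[
\dim\calB_n=\begin{cases} n^3/8,& n\text{ even},\\ n(n^2-1)/8,& n\text{ odd},\end{cases}
\]
and the components of maximal dimension are the $\calH_{a,b}$ with $|a-b|\le1$.}

\subsection{Large families are close to being two-step}\label{ss:B}
The \emph{defect} of a Lie bialgebra $(\mu,\delta)$ is the minimum of $\dim N/Q$ over all subspaces $Q\subset N\subset V$ such that
\begin{equation}\label{eq:defect}
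\mu(V,V)\subset N,\qquad \mu(Q,V)=0,\qquad \delta(V)\subset\wedge^2N,\qquad\delta(Q)=0.
\end{equation}
Thus the two-step Lie bialgebras are those of defect $0$.

\medskip
\noindent{\bf Theorem B} (Theorem \ref{thm:B}). {\it Let $n$ be sufficiently large, and let $0\le\Delta\le10^{-8}n^3$. If $\calC\subset\calB_n$ is closed and irreducible and $\dim\calC\ge n^3/8-\Delta$, then every member of $\calC$ has defect at most $9\Delta/n^2$.}

\medskip
The lower bound on $n$ given by our proof is effective but very large, and we have not tried to optimize it. Some bound is needed: for $n=2$ every pair $(\mu,\delta)$ is a Lie bialgebra, so $\dim\calB_2=4$. Our results do not classify or count the components of smaller dimension.

\section{Lie bialgebras as cubic elements}

\subsection{The double and the big bracket}
We recall the description of Lie bialgebras by the big bracket \cite{LR90,Kos92}. Using $\la\,,\ra$, regard $f\in\wedge^3\dd$ as an alternating trilinear form on $\dd$, and define $[\,,]_f:\wedge^2\dd\to\dd$ by
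\[
\la[u,v]_f,w\ra=f(u,v,w).
\]
For a subspace $S\subset\dd$ we then have
\begin{equation}\label{eq:support}
f\in\wedge^3S\iff \iota_gf=0\ \text{ for all } g\in S^\perp\iff[\dd,\dd]_f\subset S.
\end{equation}
Let $(e_i)$ and $(e^i)$ be dual bases of $\dd$. For $f\in\wedge^3\dd$ and $\theta\in\wedge\dd$, set
\[
\{f,\theta\}=\sum_i\iota_{e_i}f\wedge\iota_{e^i}\theta .
\]
Then $\{f,\cdot\}$ is an odd derivation of $\wedge\dd$, and $\{f,g\}=\iota_gf$ for $g\in\dd$. For $\theta\in\wedge^3\dd$ we have $\{f,\theta\}=\{\theta,f\}$, and
\begin{equation}\label{eq:shuffle}
\{f,\theta\}(u_1,u_2,u_3,u_4)=\sum_{\sigma}\operatorname{sgn}(\sigma)\,\big\la[u_{\sigma1},u_{\sigma2}]_f,\,[u_{\sigma3},u_{\sigma4}]_\theta\big\ra,
\end{equation}
where $\sigma$ runs over the six $(2,2)$-shuffles. In particular, $\{f,f\}=0$ if and only if $[\,,]_f$ satisfies the Jacobi identity.

Pairs $(\mu,\delta)$ are identified with elements $f=\mu+\delta$ of
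\[
\BB=(\wedge^2V^*\otimes V)\oplus(V^*\otimes\wedge^2V)\subset\wedge^3\dd,
\]
so that $f(v,w,\xi)=\xi(\mu(v,w))$ and $f(v,\xi,\eta)=\delta(v)(\xi,\eta)$. By Drinfeld's correspondence between Lie bialgebras and Manin triples \cite{Dri83}, the pair $(\mu,\delta)$ is a Lie bialgebra if and only if $[\,,]_f$ is a Lie bracket. Hence
\[
\calB_n=\{f\in\BB:\{f,f\}=0\}.
\]
Every Zariski tangent vector $\theta$ to a subvariety of $\calB_n$ at $f$ satisfies $\{f,\theta\}=0$.

\subsection{Central pairs}
\begin{definition}
An \emph{orthogonal pair} $(P,Q)$ consists of subspaces $P\subset V^*$ and $Q\subset V$ with $\la P,Q\ra=0$. Its \emph{codimension} is $n-\dim P-\dim Q$. It is \emph{central} for $f\in\BB$ if $\{f,g\}=0$ for all $g\in P\oplus Q$.
\end{definition}

A pair $(P,Q)$ is central for $f=\mu+\delta$ if and only if \eqref{eq:defect} holds with $N=P^\circ$. The defect $\df(f)$ is therefore the smallest codimension of a central pair for $f$. Orthogonal pairs of given dimensions form a projective flag variety, so $\{f\in\calB_n:\df(f)\le y\}$ is closed for every $y$.

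For subspaces $P\subset V^*$ and $Q\subset V$ of dimensions $p$ and $q$, we set
\begin{equation}\label{eq:R}
R(P,Q)=\BB\cap\wedge^3(P\oplus Q)=(\wedge^2P\otimes Q)\oplus(P\otimes\wedge^2Q),\qquad \dim R(P,Q)=\frac{pq(p+q-2)}2 .
\end{equation}

\begin{lemmadef}\label{ld:H}
For $a+b=n$, let $\calH_{a,b}$ be the union of the spaces $R(Z^\circ,Z)$ over all $b$-dimensional subspaces $Z\subset V$.

1) $\calH_{a,b}$ is a closed irreducible subset of $\calB_n$, and $\bigcup_{a+b=n}\calH_{a,b}$ is the set of elements of defect $0$.

2) One has $\dim\calH_{a,b}\le abn/2=n^3/8-n(a-b)^2/8$.

3) If $\binom a2\ge b$ and $\binom b2\ge a$, then equality holds in 2), and $\calH_{a,b}$ is contained in no other $\calH_{a',b'}$.
\end{lemmadef}

\begin{proof}
Let $L=Z^\circ\oplus Z$, so that $L=L^\perp$. For $f\in\wedge^3L$ all brackets $[u,v]_f$ lie in $L$, so $\{f,f\}=0$ by \eqref{eq:shuffle}. By \eqref{eq:support}, the pair $(Z^\circ,Z)$ is central for $f\in\BB$ if and only if $f\in R(Z^\circ,Z)$. The spaces $R(Z^\circ,Z)$ form a vector bundle of rank $ab(n-2)/2$ over a Grassmannian of dimension $ab$, and its total space maps properly onto $\calH_{a,b}$. This gives 1) and 2).

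In the situation of 3), a general element of $R(Z^\circ,Z)$ has $\mu$ of rank $b$ and $\delta$ of rank $a$. It thus determines $Z$ as the image of $\mu$, which gives equality in 2). If it lies in $\calH_{a',b'}$, then $b\le b'$ and $a\le a'$, so $(a',b')=(a,b)$.
\end{proof}

\section{Tangent spaces and isotropic subspaces}\label{s:tangent}

\subsection{Most tangent vectors are supported on an isotropic subspace}
We use the following standard fact (see \cite[Example 14.16]{Har92}). Suppose that $M(\theta)$ is a matrix depending linearly on $\theta$, and that its rank on a subvariety $\calC$ is maximal at $f\in\calC$. Then
\begin{equation}\label{eq:det}
M(\theta)\big(\ker M(f)\big)\subset\operatorname{im}M(f)\qquad\text{for all }\theta\in T_f\calC.
\end{equation}

\begin{proposition}\label{pr:iso}
Let $n$ be sufficiently large, and let $\calC\subset\calB_n$ be closed and irreducible. For every $f$ in a dense open subset of the smooth locus of $\calC$, there is an isotropic subspace $I\subset\dd$ such that
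\[
\dim\big(T_f\calC\cap\wedge^3I\big)\ge\dim\calC-35\,n^{11/4}.
\]
\end{proposition}

\begin{proof}
For $m\ge0$, let $\gamma(m)$ be the largest dimension of $\operatorname{Span}\{[u_i,u_j]_f:i,j\le m\}$ over all $f\in\calC$ and $u_1,\dots,u_m\in\dd$. The function $\gamma$ is non-decreasing, with values between $0$ and $2n$. Let $t=\lfloor\sqrt n\rfloor$. The increments $\gamma(2t(k+1))-\gamma(2tk)$ for $0\le k\le2n^{1/4}$ cannot all exceed $n^{3/4}$. So there is an $m\le4n^{3/4}$ with
\begin{equation}\label{eq:slow}
\gamma(m+2t)-\gamma(m)\le n^{3/4}.
\end{equation}
Fix $u_1,\dots,u_m$ such that
\[
S=\operatorname{Span}\{[u_i,u_j]_f:i,j\le m\}
\]
has dimension $\gamma(m)$ for some $f\in\calC$, and hence for general $f\in\calC$.

Partition a basis of $\dd$ into at most $3\sqrt n$ blocks, each of size at most $t$. For a pair of blocks $(J,J')$, extend $u_1,\dots,u_m$ to a list $u_1,\dots,u_{m'}$ by appending the elements of $J\cup J'$, so that $m'\le m+2t$. With $(\epsilon_i)$ the standard basis of $\CC^{m'}$, define
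\[
M_{J,J'}(\theta):\ \wedge^2\CC^{m'}\longrightarrow\dd,\qquad \epsilon_i\wedge\epsilon_j\longmapsto[u_i,u_j]_\theta .
\]
Let $f$ be any smooth point of $\calC$ at which $\dim S=\gamma(m)$ and at which all the $M_{J,J'}$ have their maximal rank on $\calC$. Such points form a dense open subset. Set $T=T_f\calC$. We cut down $T$ in two steps.

{\bf Step 1.} Let $T_0=\{\theta\in T:\iota_{u_i}\theta=0\text{ for }i\le m\}$. Its codimension in $T$ is at most $m\binom{2n}2\le8n^{11/4}$.

Let $\theta\in T_0$, let $i,j\le m$, and let $w,x\in\dd$. Evaluate the identity $\{f,\theta\}=0$ on $(u_i,u_j,w,x)$. Since $[u_i,\cdot]_\theta=[u_j,\cdot]_\theta=0$, only one term of \eqref{eq:shuffle} survives, and we obtain $\theta([u_i,u_j]_f,w,x)=0$. By \eqref{eq:support}, we have $T_0\subset\wedge^3S^\perp$.

{\bf Step 2.} Fix $(J,J')$, and write $M=M_{J,J'}$ and $S_+=\operatorname{im}M(f)\supset S$. By \eqref{eq:slow}, the number $r=\dim S_+/S$ is at most $n^{3/4}$. Choose an $r$-dimensional subspace $C\subset\wedge^2\CC^{m'}$ which $M(f)$ maps onto a complement of $S$ in $S_+$. Then
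\[
\wedge^2\CC^{m'}=\ker M(f)+\wedge^2\CC^m+C.
\]
For $\theta\in T_0$, the map $M(\theta)$ vanishes on $\wedge^2\CC^m$, and it sends $\ker M(f)$ into $S_+$ by \eqref{eq:det}. After imposing the $2nr$ linear conditions $M(\theta)(C)=0$, we therefore have $\operatorname{im}M(\theta)\subset S_+$. At most $t^2r$ further linear conditions then ensure that $[e,e']_\theta\in S$ for all $e\in J$ and $e'\in J'$.

This uses at most $3n^{7/4}$ conditions for each of at most $9n$ pairs of blocks. We obtain a subspace $T_1\subset T_0$, of codimension at most $27n^{11/4}$, such that $[\dd,\dd]_\theta\subset S$ for all $\theta\in T_1$. By \eqref{eq:support} and Step 1,
\[
T_1\subset\wedge^3S\cap\wedge^3S^\perp=\wedge^3(S\cap S^\perp),
\]
and the subspace $I=S\cap S^\perp$ is isotropic.
\end{proof}

\subsection{From isotropic subspaces to orthogonal pairs}
An isotropic subspace $I\subset\dd$ need not be the sum of its intersections with $V$ and $V^*$. The next lemma shows that it nearly is when $\BB\cap\wedge^3I$ is large.

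\begin{lemma}\label{lm:graded}
Let $I\subset\dd$ be isotropic, and let $T'\subset\BB\cap\wedge^3I$ be a subspace of dimension at least $n^3/8-\Delta'$. Let $P=I\cap V^*$ and $Q=I\cap V$, of dimensions $p$ and $q$, and let $s=n-p-q$. Then $(P,Q)$ is an orthogonal pair, one has
\[
sn^2+(p-q)^2n\le8\Delta',
\]
and $T'\cap R(P,Q)$ has codimension at most $3\Delta'$ in $R(P,Q)$.
\end{lemma}

\begin{proof}
The pair is orthogonal because $I$ is isotropic. Write $I=P\oplus Q\oplus I'$. As $\dim I\le n$, we have $\dim I'\le s$.

The space $\BB$ is the common kernel of the projections of $\wedge^3\dd$ to $\wedge^3V$ and to $\wedge^3V^*$. On $\wedge^3I$ these projections have kernels $P\wedge(\wedge^2I)$ and $Q\wedge(\wedge^2I)$. Thus
\[
\BB\cap\wedge^3I=R(P,Q)\oplus(P\wedge Q\wedge I').
\]
By \eqref{eq:R}, and since $(n-s)^2(n+s)\le n^2(n-s)$, its dimension is at most
\[
\frac{pq(n+s)}2=\frac{\big((n-s)^2-(p-q)^2\big)(n+s)}8\le\frac{n^3-sn^2-(p-q)^2n}8 .
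\]
This proves the inequality. It follows that $\dim(P\wedge Q\wedge I')\le sn^2/4\le2\Delta'$. Hence $T'\cap R(P,Q)$ has dimension at least $n^3/8-3\Delta'$, while $\dim R(P,Q)\le n^3/8$.
\end{proof}

\section{Leading monomials and the rank of $\{f,\cdot\}$}\label{s:rank}

\subsection{Adapted bases and slopes}
Throughout $\S$\ref{s:rank}, fix $f\in\wedge^3\dd$ and subspaces $P\subset V^*$ and $Q\subset V$, and write $D=\{f,\cdot\}$. Choose a totally ordered basis $G$ of $\dd$ containing a basis $G_P$ of $P$ and a basis $G_Q$ of $Q$.

We order the Laurent monomials in the commuting symbols $g\in G$ lexicographically, and we identify wedge monomials, up to sign, with squarefree monomials. Every non-zero $\alpha\in\wedge\dd$ then has a leading monomial $\lm(\alpha)$. We set $\lm(0)=0$ and declare $0$ to be smaller than every monomial.

\begin{lemmadef}\label{ld:slope}
For $g\in G_P$, choose
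\[
\tilde g\in g+\operatorname{Span}\{g'\in G_P:g'<g\}
\]
with $\lm(D\tilde g)$ as small as possible, and do the same for $g\in G_Q$. We call $g$ \emph{active} if $D\tilde g\ne0$, and we call $m(g)=\lm(D\tilde g)/g$ the \emph{slope} of $g$.

The monomials $\lm(D\tilde g)$ for the active $g\in G_P$ are pairwise distinct, and the same holds for $G_Q$. Consequently, the number of active elements is
\[
h=\rk(D|_P)+\rk(D|_Q).
\]
\end{lemmadef}

\begin{proof}
Suppose that $g'<g$ are active, lie in the same basis, and give the same leading monomial. Subtracting a multiple of $\tilde g'$ from $\tilde g$ would then lower $\lm(D\tilde g)$, a contradiction. The non-zero elements $D\tilde g$ with $g\in G_P$ are thus linearly independent, and they span $D(P)$. The same argument applies to $Q$.
\end{proof}

\subsection{A lower bound for the rank}
\begin{proposition}\label{pr:rank}
Let $n$ be sufficiently large, and assume that $\dim P\ge n/3$ and $\dim Q\ge n/3$. Then
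\[
\rk\big(D|_{R(P,Q)}\big)\ge\frac{hn^2}{3600}.
\]
\end{proposition}

\begin{proof}
By a \emph{quadruple} we mean a set $\kappa$ consisting of two elements of $G_P$ and two elements of $G_Q$. Call $\kappa$ \emph{admissible} if it has an active member and if, for each active $g\in\kappa$, no element of $\kappa\setminus\{g\}$ divides $\lm(D\tilde g)$.

For large $n$, each element of $G_P\cup G_Q$ lies in at least $n^3/60$ quadruples. So at least $hn^3/240$ quadruples have an active member. Since each $\lm(D\tilde g)$ involves only two symbols, at most $4hn^2$ of these quadruples are not admissible. Hence there are at least $hn^3/300$ admissible quadruples.

By a \emph{triple} we mean a three-element subset $\tau=\{g_1,g_2,g_3\}$ of a quadruple. We also write $\tau$ for the monomial $g_1g_2g_3$, and we set $\tilde\tau=\tilde g_1\wedge\tilde g_2\wedge\tilde g_3\in R(P,Q)$. Call $\tau$ \emph{good} if
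\begin{equation}\label{eq:good}
\lm(D\tilde\tau)=\lm(D\tilde g)\cdot\tau/g\qquad\text{for some active }g\in\tau .
\end{equation}

We claim that every admissible quadruple $\kappa$ contains a good triple. For a triple $\tau\subset\kappa$, the Leibniz rule writes $D\tilde\tau$ as a sum of three terms, indexed by $g\in\tau$. The term indexed by an inactive $g$ is zero. The term indexed by an active $g$ has leading monomial $m(g)\tau$, since this monomial is squarefree by admissibility. Let $m$ be the largest slope of a member of $\kappa$.

{\bf Case 1.} Only one $g\in\kappa$ has slope $m$. Then every triple in $\kappa$ containing $g$ is good.

{\bf Case 2.} Two distinct elements $g,g'\in\kappa$ have slope $m$. The denominator of $m$ divides both $g$ and $g'$, and $m$ has degree one, so $m$ is a symbol $e\in G$. Admissibility, applied to $g$ and to $g'$, shows that $e\notin\kappa$. For every $x\in\kappa$ we can thus write
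\[
D\tilde x=c_x\,e\wedge x+(\text{smaller monomials}),
\]
where $c_x\ne0$ exactly when $m(x)=m$. As $D$ is an odd derivation,
\[
D\tilde\tau=(c_{g_1}+c_{g_2}+c_{g_3})\,e\wedge g_1\wedge g_2\wedge g_3+(\text{smaller monomials}).
\]
If the coefficient vanished for all four triples in $\kappa$, the four numbers $c_x$ would be equal, and hence zero. So it is non-zero for some triple, and that triple is good. This proves the claim.

A triple lies in at most $n$ quadruples, so there are at least $hn^2/300$ good triples. A given monomial of degree four equals $\lm(D\tilde\tau)$ for at most $12$ good triples $\tau$. Indeed, there are at most $6$ choices for the factor $\lm(D\tilde g)$ in \eqref{eq:good}. By Lemma-Definition \ref{ld:slope} each choice leaves at most $2$ possibilities for $g$, and $\tau$ is then determined. The space $D(R(P,Q))$ therefore contains at least $hn^2/3600$ elements with distinct leading monomials.
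\end{proof}

\section{The largest families of Lie bialgebras}\label{s:proofs}

\subsection{Lie bialgebras of a given defect}
\begin{proposition}\label{pr:strata}
For $1\le y\le n$, the locally closed set $\{f\in\calB_n:\df(f)=y\}$ has dimension at most
\[
\frac{n^3}8-\frac{yn^2}8+13y^2n .
\]
\end{proposition}

\begin{proof}
Fix an orthogonal pair $(P,Q)$ of dimensions $p$ and $q$ with $p+q=n-y$, and let $L=P\oplus Q$. By \eqref{eq:support}, this pair is central for $f$ if and only if $f\in\wedge^3L^\perp$. Let $f\in\calB_n\cap\wedge^3L^\perp$ have defect $y$, and write $D=\{f,\cdot\}$. The Zariski tangent space of $\calB_n\cap\wedge^3L^\perp$ at $f$ is contained in
\[
\Theta=\{\theta\in\BB\cap\wedge^3L^\perp:D\theta=0\},
\]
so we first bound $\dim\Theta$.

Write $P^\circ=Q\oplus Y$ and $Q^\circ=P\oplus Y'$, and set $U=Y\oplus Y'$. Then $\dim Y=\dim Y'=y$ and $L^\perp=L\oplus U$. Let $K=\ker(D|_U)$. A non-zero vector of $K\cap Y$ or of $K\cap Y'$ could be added to $Q$ or to $P$, giving a central pair of codimension $y-1$. Thus
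\begin{equation}\label{eq:K}
K\cap Y=K\cap Y'=0,\qquad\text{and so}\quad\dim K\le y.
\end{equation}

Choose bases of $P$, $Q$, $Y$ and $Y'$. The space $D(U)\subset\wedge^2L^\perp$ has dimension at most $2y$. We can thus select at most $2y$ quadratic monomials whose coefficients determine an element of $D(U)$. Let $P_1\subset P$ and $Q_1\subset Q$ be spanned by the basis vectors occurring in none of the selected monomials. Then $L_1=P_1\oplus Q_1$ has codimension at most $4y$ in $L$. Sorting monomials, we obtain a decomposition
\[
\BB\cap\wedge^3L^\perp=R(P,Q)\oplus E\oplus E',\qquad E=\BB\cap\big(U\wedge(\wedge^2L_1)\big).
\]
A monomial of $E'$ either has at least two factors in $U$, or has one factor in $U$ and a factor in $L$ outside $L_1$. Hence $\dim E'\le4y^2n+8y^2n=12y^2n$.

We claim that $\dim(\Theta\cap E)\le ypq$. Write $\theta\in\Theta\cap E$ as $\sum_\beta g_\beta\wedge\beta$, where $\beta$ runs over the monomials of $\wedge^2L_1$ and $g_\beta\in U$. Since $D$ vanishes on $L$, we have
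\[
0=D\theta=\sum_\beta D(g_\beta)\wedge\beta .
\]
The part of this sum of degree exactly two in the basis vectors of $L_1$ is $\sum_\beta\overline{D(g_\beta)}\wedge\beta$, where the bar means that those basis vectors are set to zero. So $\overline{D(g_\beta)}=0$ for every $\beta$. In particular, the selected monomials do not occur in $D(g_\beta)$, and therefore $g_\beta\in K$.

As $\theta\in\BB$, its component in $\wedge^3V^*$ vanishes. This forces $g_\beta\in Y$ whenever $\beta\in\wedge^2P_1$. Similarly, $g_\beta\in Y'$ whenever $\beta\in\wedge^2Q_1$. In both cases $g_\beta=0$ by \eqref{eq:K}. Thus $\theta\in K\wedge P_1\wedge Q_1$, and the claim follows. We conclude that
\[
\dim\Theta\le\frac{pq(p+q-2)}2+ypq+12y^2n .
\]

The pairs $(P,Q)$ of dimensions $(p,q)$ form a flag variety of dimension $pq+y(p+q)$, and there are finitely many choices of $(p,q)$. Adding the two dimensions, the set in question has dimension at most the maximum over $p+q=n-y$ of
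\[
\frac{pq(n+y)}2+13y^2n\;\le\;\frac{(n-y)^2(n+y)}8+13y^2n\;\le\;\frac{n^3-yn^2}8+13y^2n .\qedhere
\]
\end{proof}

Proposition \ref{pr:strata} is useful only when $y$ is a small fraction of $n$. The results of $\S$\ref{s:tangent} and $\S$\ref{s:rank} show that this is the case in every large family.

\subsection{Proofs of the main results}
\begin{theorem}\label{thm:B}
Let $n$ be sufficiently large, and let $0\le\Delta\le10^{-8}n^3$. If $\calC\subset\calB_n$ is closed and irreducible and $\dim\calC\ge n^3/8-\Delta$, then $\df(f)\le9\Delta/n^2$ for every $f\in\calC$.
\end{theorem}

\begin{proof}
Let $y$ be the maximum of the defect on $\calC$. It is attained on a dense open subset of $\calC$, and we may assume that $y\ge1$. Choose $f\in\calC$ of defect $y$ and an isotropic subspace $I$ as in Proposition \ref{pr:iso}. Set
\[
\Delta'=\Delta+35n^{11/4},
\]
so that $\Delta'\le2\cdot10^{-8}n^3$ for large $n$.

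Apply Lemma \ref{lm:graded} to $T'=T_f\calC\cap\wedge^3I$. We obtain an orthogonal pair $(P,Q)$ of codimension $s\le8\Delta'/n^2$ with $(p-q)^2\le8\Delta'/n$. In particular, $p,q\ge n/3$. The derivation $D=\{f,\cdot\}$ vanishes on $T_f\calC$, so by the same lemma its rank on $R(P,Q)$ is at most $3\Delta'$. Proposition \ref{pr:rank} now gives
\[
h=\rk(D|_P)+\rk(D|_Q)\le10800\,\Delta'/n^2 .
\]
The kernels of $D|_P$ and $D|_Q$ form a central pair for $f$ of codimension $s+h$. Therefore
\[
y\le10808\,\Delta'/n^2\le n/936 .
\]
It follows that $13y^2n\le yn^2/72$, and Proposition \ref{pr:strata} gives
\[
\frac{n^3}8-\Delta\le\dim\calC\le\frac{n^3}8-\frac{yn^2}9 .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:A}
For all sufficiently large $n$, the irreducible components of $\calB_n$ of dimension greater than $n^3/8-n^2/9$ are precisely the $\calH_{a,b}$ with $9(a-b)^2<8n$. These are pairwise distinct and have dimension $abn/2$. In particular, $\dim\calB_n=\frac n2\lfloor n^2/4\rfloor$.
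\end{theorem}

\begin{proof}
Let $\calC$ be a component of dimension greater than $n^3/8-n^2/9$. Applying Theorem \ref{thm:B} with some $\Delta<n^2/9$, we see that every member of $\calC$ has defect $0$. By 1) of Lemma-Definition \ref{ld:H}, we have $\calC=\calH_{a,b}$ for some $(a,b)$, and by 2) we have $9(a-b)^2<8n$.

Conversely, assume that $9(a-b)^2<8n$. For large $n$, part 3) of Lemma-Definition \ref{ld:H} applies, so
\[
\dim\calH_{a,b}=\frac{abn}2>\frac{n^3}8-\frac{n^2}9 .
\]
By the first paragraph, a component containing $\calH_{a,b}$ is some $\calH_{a',b'}$, and $(a',b')=(a,b)$ by 3) again. Finally, the maximum of $ab$ is $\lfloor n^2/4\rfloor$, and it is attained exactly when $|a-b|\le1$.
\end{proof}

\subsection{The general member of a largest component}
Recall that $(\mu,\delta)$ is a \emph{coboundary} Lie bialgebra if there is an $r\in\wedge^2V$ with $\delta(v)=\operatorname{ad}_v(r)$ for all $v\in V$.

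\begin{corollary}
For large $n$, a general member of any component in Theorem \ref{thm:A} is not a coboundary Lie bialgebra, and neither is its dual.
\end{corollary}

\begin{proof}
For fixed $Z$ and $\mu$, the cobrackets satisfying \eqref{eq:two-step} form a space of dimension $a\binom b2$. The coboundaries among them form a subspace of dimension at most $\binom n2$, which is smaller for large $n$. The statement for the dual follows by exchanging $a$ and $b$.
\end{proof}

\begin{remark}
The members of the largest components can be quantized in closed form. Given $(\mu,\delta)$ as in \eqref{eq:two-step}, keep the product of the enveloping algebra of $(V,\mu)$, and define the coproduct on $v\in V$ by
\[
v\longmapsto v\otimes1+1\otimes v+\tfrac\hbar2\,\delta(v),
\]
where $\wedge^2Z$ is regarded as the space of skew tensors in $Z\otimes Z$. This extends to an algebra homomorphism, because $Z$ is central and $\delta$ vanishes on all brackets. It is coassociative, because the elements of $Z$ remain primitive. \hfill$\diamond$
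\end{remark}

\end{document}
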